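\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\opt}{\textsf{OPT}}
\newcommand{\alg}{\textsf{ALG}}
\newcommand{\Release}{\textsf{Release}}
\newcommand{\Attach}{\textsf{Attach}}
\newcommand{\Merge}{\textsf{Merge}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{inv}{Invariant}

\title{Edge Arrival Online Matching with Free Disposal:\\ The Optimal Ratio on Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online matching when the edges of a forest arrive in adversarial order and the algorithm may discard matched edges at no cost. Jiang and Zhang showed that the optimal unweighted ratio is $2/3$ on Growing Trees, where each edge adds a leaf to a single tree. For arbitrary arrival orders they left a gap between $5/8$ and $2/3$. We close this gap and also improve the bounds for the weighted problem.

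1. We give a $2/3$-competitive randomized algorithm for unweighted matching on Forests. This is optimal, even among fractional algorithms.

2. With weights, $2/3$ is not achievable: no algorithm is better than $9/14$-competitive, even on Growing Trees.

3. We raise the weighted ratio on Growing Trees from $1/2$ to $4/7$, which confirms a conjecture of Jiang and Zhang. On Forests we raise it from $0.1867$ to $(3-\sqrt5)/2>0.381$.
\end{abstract}

\section{Introduction}

Online matching was introduced by Karp, Vazirani, and Vazirani \cite{KVV} for bipartite graphs in which the vertices of one side arrive over time. In the edge arrival model, the adversary reveals single edges, in any order. An edge can be matched only when it arrives. With \emph{free disposal}, also called preemption, a matched edge can later be discarded for good. We write MCM for the problem of maximizing the cardinality of the matching, and MWM for its weighted version.

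On general graphs, MCM is now understood. Greedy is $1/2$-competitive. Gamlath et al.\ \cite{Gamlath} proved that this is optimal without free disposal, and Assadi, Jiang, and Xiang \cite{AJX} recently proved that it remains optimal with free disposal.

Better ratios are possible on acyclic graphs. Two models have been studied: \emph{Forests}, where the edges of a forest arrive in any order, and its special case \emph{Growing Trees}. Without free disposal, Buchbinder, Segev, and Tkach \cite{BST} obtained $5/9$, and Bosek, Gutowski, Putra, and Zych-Pawlewicz \cite{BGPZ} showed that the optimal ratio is $4/7$ in both models. With free disposal, Jiang and Zhang \cite{JZ} showed that the optimal ratio on Growing Trees is $2/3$, and gave a $5/8$-competitive algorithm on Forests. For MWM on Growing Trees they obtained $1/2$ with an \emph{ordinal} algorithm, one that only compares weights. They proved that ordinal algorithms cannot do better, and conjectured that other algorithms can. This leaves two questions.
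\begin{enumerate}
\item Do edges that merge two trees lower the optimal ratio for MCM with free disposal?
\item Can one beat $1/2$, or even reach $2/3$, in the presence of weights?
\end{enumerate}

\subsection{Our Results}

All our results are for the model with free disposal. The main theorem settles the first question.

\begin{thm}\label{thm:main}
MCM on Forests admits a $2/3$-competitive randomized algorithm. More precisely, if the revealed forest has $\kappa$ trees with at least one edge, then the algorithm satisfies
\[
\alg\ \ge\ \tfrac23\,\opt+\tfrac16\,\kappa .
\]
\end{thm}

By the upper bound of \cite{JZ}, the optimal ratio on Forests is therefore exactly $2/3$, for both randomized and fractional algorithms. For the second question, we show that $1/2$ can be beaten on Growing Trees, but that Theorem~\ref{thm:main} does not extend to weights.

\begin{thm}\label{thm:wtree}
MWM on Growing Trees admits a $4/7$-competitive randomized algorithm.
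\end{thm}

\begin{thm}\label{thm:whard}
Every randomized or fractional algorithm for MWM on Growing Trees has competitive ratio at most $9/14$.
\end{thm}

For MWM on Forests, the best earlier guarantee we know of is the ratio $0.1867$ for general graphs \cite{ELSW}. A short argument doubles it.

\begin{thm}\label{thm:wforest}
MWM on Forests admits a $1/2$-competitive fractional algorithm and a $(3-\sqrt5)/2$-competitive randomized algorithm. Both are ordinal.
\end{thm}

Table~\ref{tab:results} summarizes the bounds. We do not determine the optimal weighted ratios.

\begin{table}[ht]
\centering
\caption{Randomized algorithms with free disposal. New bounds are in bold.}
\label{tab:results}
\begin{tabular}{llll}
\toprule
Problem & Model & Algorithm & Hardness\\
\midrule
MCM & Growing Trees & $2/3$ \cite{JZ} & $2/3$ \cite{JZ}\\
MCM & Forests & $5/8$ \cite{JZ} $\to\mathbf{2/3}$ & $2/3$ \cite{JZ}\\
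MWM & Growing Trees & $1/2$ \cite{JZ} $\to\mathbf{4/7}$ & $2/3$ \cite{JZ} $\to\mathbf{9/14}$\\
MWM & Forests & $0.1867$ \cite{ELSW} $\to\mathbf{0.381}$ & $2/3$ \cite{JZ} $\to\mathbf{9/14}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Overview of Techniques}

We take four ideas from \cite{JZ}. Different trees use independent randomness. Each tree keeps a surplus of primal over dual value, and a merge spends one of the two surpluses. Some dual value may be stored on edges. Finally, a very small tree can be treated as if its edges had arrived later. Making the dual value of a vertex a function of its load is also a known device \cite{WW,BGPZ}.

The difficulty at ratio $2/3$ is the size of the surplus. Suppose an edge joins two independent vertices, each matched with probability $1/3$. It can add at most $4/9$ to the expected size of the matching, while $\opt$ may grow by one. The shortfall is $2/9$. However, the adversary can hold the surplus to $1/6$ already on a path with three edges.

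\paragraph{Credit Passed to Leaves.}
A path with two edges has surplus $1/3$. We keep $1/6$ for the tree and treat the rest as a credit. The credit is handed to a leaf only when that leaf receives a second edge. Sibling leaves can thus share one credit, and a positive part of it survives along arbitrarily long chains of extensions. A leaf that gets no credit is instead left available with probability $3/4$.

\paragraph{Locked and Loose Edges.}
We design the randomized algorithm directly. A matched edge is either locked, and then kept forever, or loose, and then any new edge may displace it. Loose edges between non-leaves pay for the dual value stored on those edges. When a merge displaces such an edge, the dual value of the common endpoint rises enough to make up for the loss. In this way loose edges add to the matching without blocking later merges.

\paragraph{Compensating Children.}
To beat $1/2$ with weights, we must match a heavy edge to a fraction above $1/2$, which leaves too little room for light edges below it. If the heavy edge is discarded later, that room cannot be refilled. We let the second heaviest child edge of each vertex pay for all such losses below that vertex.

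\subsection{Related Works}

Preemptive matching on trees was first studied by Chiplunkar, Tirodkar, and Vishwanathan \cite{CTV} and by Tirodkar and Vishwanathan \cite{TV}. On general graphs, the hardness result of \cite{AJX} followed a sequence of weaker bounds, including \cite{ELSW,HPT,KS}. For deterministic MWM the optimal ratio is $3-2\sqrt2$ \cite{McGregor,Varadaraja}. Without free disposal, Bienkowski \cite{Bienkowski} improved the fractional ratio $5/9$ on Forests independently of \cite{BGPZ}, and Pashkovich and Snow \cite{PS} found an optimal fractional algorithm for graphs of maximum degree three.

\section{Preliminaries}

\subsection{Problem Definitions}

An oblivious adversary fixes a forest and an order of its edges. In MWM, each edge has a positive weight, revealed on arrival. When $e$ arrives, the algorithm replaces its matching $M$ by a matching contained in $M\cup\{e\}$. We write $\alg$ for the expected size or weight of $M$, and $\opt$ for the optimum in the revealed graph. The algorithm is $c$-competitive if $\alg\ge c\cdot\opt$ after every arrival.

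In Growing Trees, each edge after the first joins a new vertex to the current tree. We root that tree at an endpoint of the first edge.

A \emph{fractional algorithm} deterministically maintains fractions $x(e)\ge0$ that sum to at most one at each vertex. After its arrival, the fraction of an edge can only decrease. The probabilities $\Pr[e\in M]$ of a randomized algorithm form a fractional algorithm, so hardness for fractional algorithms carries over to randomized ones.

We write $t^+=\max\{t,0\}$. A probability of the form $0/0$ is read as $0$.

\subsection{Duality and Rounding}

We use weak duality in a form that allows values on edges.

\begin{lem}\label{lem:dual}
Suppose that $\alpha_v\ge0$ and $d_e\ge0$ satisfy $\alpha_u+\alpha_v+d_{uv}\ge C\cdot w(uv)$ for every edge $uv$. Then $C\cdot\opt\le\sum_v\alpha_v+\sum_e d_e$.
\end{lem}
\begin{proof}
Sum the inequalities over an optimal matching.
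\end{proof}

\begin{lem}[\cite{JZ}]\label{lem:round}
For every fractional algorithm on Growing Trees, there is a randomized algorithm with $\Pr[e\in M]=x(e)$ for all edges at all times.
\end{lem}
\begin{proof}
When a fraction falls from $x$ to $x'$, keep the edge with probability $x'/x$ if it is matched. Let $\mu$ be the remaining total fraction at the old endpoint of the new edge $e$. If that endpoint is free, match $e$ with probability $x(e)/(1-\mu)$.
\end{proof}

\section{Online MCM on Forests}

This section proves Theorem~\ref{thm:main}. The \emph{mass} of an event is $24$ times its probability. In these units, we must collect $16$ for each edge of an optimal matching.

\paragraph{Types of Vertices.}
Each vertex is either \emph{regular} or a \emph{pendant}. A pendant has degree one, and its neighbor, called its \emph{owner}, is regular. A vertex of degree one may also be regular. Between operations, a regular vertex owns at most two pendants. It is a \emph{hub} if it owns at least one. An edge is \emph{inner} if both endpoints are regular, and is a \emph{pendant edge} otherwise.

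Each regular vertex $v$ has a \emph{capacity} $p_v\in[0,12]\cup\{15,16,18,24\}$. Types and capacities depend only on the input, not on the random choices. We use three functions of the capacity:
\[
\begin{array}{l|ccccc}
 & p\le12 & p=15 & p=16 & p=18 & p=24\\ \hline
g(p) & 16-p & 2 & 1 & 0 & -4\\
s(p)=g(p)+p-16 & 0 & 1 & 1 & 2 & 4\\
h(p) & \min\{16,\,22-p\} & 9 & 8 & 7 & \text{not used}
\end{array}
\]
For $p\le18$, both $g$ and $h$ are non-increasing, and $0\le g\le h\le16$. Informally, $g$ is the dual value that a vertex has already secured, and $s$ is the credit that it can pass on. The value $h$ is what a hub will still have after losing its pendants. For a regular vertex $v$ with $p_v\le18$, let
\[
y_v=\begin{cases}h(p_v)&\text{if $v$ is a hub,}\\ g(p_v)&\text{otherwise.}\end{cases}
\]
The \emph{deficit} of an inner edge $uv$ is $d_{uv}=(16-y_u-y_v)^+$.

\paragraph{The Random State.}
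Besides the matching $M$, the algorithm marks each regular vertex as \emph{open} or \emph{closed}. An edge of $M$ is \emph{locked} if it is inner and both endpoints are closed. It is \emph{loose} if all its regular endpoints are open. We use three elementary steps.
\begin{itemize}
\item To \emph{match} a new edge whose regular endpoints are open, discard any loose edges at its endpoints and add it to $M$.
\item To \emph{lock} a loose inner edge, close both endpoints.
\item To \emph{thin} a vertex that is open with mass $p$ down to $p'\le p$, toss a fresh coin. If the vertex is open, then with probability $1-p'/p$ close it and discard its loose edge, if any.
\end{itemize}
These steps keep every edge of $M$ either locked or loose, and they never discard a locked edge. For a tree $T$, let $L(T)$ be $24$ times the expected number of its locked edges.

\begin{inv}[State]\label{inv:state}
The random states of different trees are independent. Each regular vertex $v$ is open with mass $p_v$. If $v$ owns $k\ge1$ pendants, then each of its pendant edges is in $M$ with mass $p_v/k$. A vertex of capacity $24$ is the only regular vertex of its tree.
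\end{inv}

\begin{inv}[Surplus]\label{inv:surplus}
Every tree $T$ satisfies $L(T)\ge4+\sum_{v\in T\text{ regular}}g(p_v)$.
\end{inv}

\begin{inv}[Deficit]\label{inv:deficit}
If an inner edge $e$ has $d_e>0$, then both endpoints are non-hubs of capacity at most $12$, we have $d_e\le4$, and $e$ is loose with mass at least $d_e$.
\end{inv}

By Invariant~\ref{inv:state}, an open hub is always matched to one of its pendants. A tree with a vertex of capacity $24$ is called a \emph{seed}, and that vertex is its \emph{center}. A seed is a star with at most two edges. If it has any edges, then a uniformly random one is in $M$. Initially each vertex is an open, isolated center, and all invariants hold.

The algorithm is built from three operations, which we now analyze one at a time.

\subsection{Releasing a Pendant}

Before a pendant $w$ receives a second edge, we make it regular. Let its owner $o$ have capacity $p$ and $k\in\{1,2\}$ pendants. The case $(p,k)=(24,1)$ will not occur. Define $t$ and $p_w$ as follows:
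\[
\begin{array}{l|ccccc}
 & p\le12 & p=15 & p=16 & p=18 & p=24\\ \hline
t\ \text{ if }k=1 & \min\{p,6\} & 8 & 8 & 9 & -\\
t\ \text{ if }k=2 & p/2 & 15/2 & 8 & 9 & 12\\
p_w & 18 & 16 & 16 & 15 & 12
\end{array}
\]

\paragraph{Operation $\Release(w)$.}
\begin{enumerate}
\item Make $w$ regular and open.
\item If $ow\in M$, lock it with probability $kt/p$. Set $p_o\gets p-t$.
\item Now $w$ is open with mass $24-t$. Thin it down to $p_w$.
\end{enumerate}
The table gives $kt\le p$, $p_w\le24-t$ and $p-t\le12$, so the operation is well defined. We call $ow$ the \emph{released edge}. It may violate Invariant~\ref{inv:deficit} until the next operation at $w$, which is part of the same arrival.

\begin{lem}\label{lem:release}
$\Release(w)$ preserves the invariants, except possibly Invariant~\ref{inv:deficit} on $ow$. Afterwards $p_w\ge12$, and the following hold.
\begin{enumerate}
\item[(a)] $y_o+h(p_w)\ge16$.
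\item[(b)] If $k=2$, then $y_o+g(p_w)+4\ge16$.
\item[(c)] If $k=1$, put $r=p-t$. Then $o$ is a non-hub with $y_o=16-r$, and $ow$ is loose with mass $r$. Moreover $p_w\in\{18,16,15\}$, and $r$ is at most $6$, $8$, $9$ in these three cases, respectively.
\end{enumerate}
\end{lem}
\begin{proof}
The edge $ow$ is locked with mass $t$, so $o$ stays open with mass $p-t$. If $k=2$, the other pendant edge keeps its mass $p/2=p-t$. This gives Invariant~\ref{inv:state}.

The tables show that $g(p_w)=s(p)$ in every column. Hence
\[
g(p-t)+g(p_w)=16-p+t+s(p)=g(p)+t .
\]
Since $L$ also grows by $t$, Invariant~\ref{inv:surplus} is preserved.

If $p=24$, then $o$ has no earlier inner edges. Otherwise its earlier inner edges have deficit zero, because $o$ was a hub. The new value of $y_o$ is $g(p-t)=h(p)$ if $k=1$, and $h(p/2)\ge h(p)$ if $k=2$. So these deficits stay zero.

For (a), the sum $h(p)+h(p_w)$ is at least $10+7$, $9+8$, $8+8$ and $7+9$ in the first four columns. In the last column $y_o=h(p_w)=10$. For (b), if $p\le18$ then $y_o=h(p/2)\ge13$, and if $p=24$ then $y_o=10$ and $g(p_w)=4$. For (c), the edge $ow$ is loose with mass $r$ after Step~2. Step~3 does nothing unless $p<6$, and in that case $r=0$. The bounds on $r$ are read from the table.
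\end{proof}

\subsection{Growing Edges}

Let $u$ be regular with capacity $p$, and let the new edge join it to an isolated vertex $v$.

\paragraph{Operation $\Attach(u,v)$.}
\begin{enumerate}
\item Make $v$ a pendant of $u$. Let $k\in\{1,2,3\}$ be the new number of pendants of $u$.
\item If $u$ is open, match $uv$ with probability $1/k$.
\item If $k=3$, make all three pendants regular and open, lock whichever of their edges is in $M$, and set $p_u\gets0$. Then thin each of the three down to capacity $16$ if $p=24$, and down to capacity $18$ otherwise.
\end{enumerate}

\begin{lem}\label{lem:attach}
Suppose that the invariants hold, except possibly Invariant~\ref{inv:deficit} on the released edge if $u$ has just been released. Then all invariants hold after $\Attach(u,v)$.
\end{lem}
\begin{proof}
After Step~2, each pendant edge at $u$ is in $M$ with mass $p/k$. For $k\le2$, this gives Invariant~\ref{inv:state}, and neither side of Invariant~\ref{inv:surplus} changes for the tree of $u$.

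Let $k=1$. We show that all inner edges at $u$ now have deficit zero. If there are any such edges, then $p\le18$, and $y_u$ rises from $g(p)$ to $h(p)$. A released edge is handled by Lemma~\ref{lem:release}(a). If any other edge $e$ at $u$ had positive deficit, then $p\le12$ and $d_e\le\min\{4,16-g(p)\}=\min\{4,p\}$. This is at most $h(p)-g(p)=\min\{6,p\}$.

If $k=2$, then $u$ was already a hub, and nothing changes on inner edges.

Let $k=3$. Whenever $u$ was open, one of the three edges is locked, so $u$ ends up closed. Before thinning, each former pendant is open with mass $24-p/3$. This equals $16$ if $p=24$ and is at least $18$ otherwise, so thinning is possible and Invariant~\ref{inv:state} holds. The value $L$ grows by $p$. The sum of the $g$-values grows by $16-g(p)=p-s(p)$ if $p\le18$, and by $20+3<24$ if $p=24$. Finally $y_u=16$, so all edges at $u$ have deficit zero.
\end{proof}

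\subsection{Merging Edges}

Let the new edge join regular vertices $u$ and $v$ of different trees, where $18\ge p_u\ge p_v$. In this subsection, $p_w$, $g_w=g(p_w)$ and $s_w=s(p_w)$ denote values before the operation, and primes denote values after it. Put
\[
q=(12-g_u-g_v)^+,\qquad z=\min\{q,\ 4+s_u+s_v\},\qquad
\bar q=\begin{cases}z&\text{if $u$ or $v$ is a hub,}\\ q&\text{otherwise.}\end{cases}
\]

\paragraph{Operation $\Merge(u,v)$.}
\begin{enumerate}
\item If $u$ and $v$ are both open, match $uv$ with probability $24\bar q/(p_up_v)$.
\item If $uv$ was matched, lock it with probability $z/\bar q$.
\item Set $p_v'=p_v-z$. Thin $u$ from $p_u-z$ down to $p_u'=(12-g_u-s_v)^+$.
\end{enumerate}

The next lemma collects the arithmetic. Parts (a) and (b) show that the operation is well defined.

\begin{lem}\label{lem:arith}
The following hold.
\begin{enumerate}
\item[(a)] $q\le p_up_v/24$.
\item[(b)] $p_u'\le p_u-z$, and $p_u',p_v'\in[0,12]$. If $q>z$, then $p_u'=p_u-z$.
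\item[(c)] $16-(q-z)\le g_u'+g_v'\le g_u+g_v+4+z$, and $q-z\le4$.
\item[(d)] Let $w\in\{u,v\}$. Then $p_w-p_w'\le8$. If $q>z$ or $p_w\ge12$, then $g_w'\ge g_w+4$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We need $g_u+g_v+p_up_v/24\ge12$. On $[0,12]$, the left side is decreasing in each capacity. It therefore suffices to check its values for capacities in $\{12,15,16,18\}$:
\[
\begin{array}{c|cccc}
p_v\backslash p_u&12&15&16&18\\ \hline
12&14&27/2&13&13\\
15&&107/8&13&53/4\\
16&&&38/3&13\\
18&&&&27/2
\end{array}
\]

(b) By (a), $z\le q\le p_v\le p_u$. Also
\[
p_u-z\ \ge\ p_u-(4+s_u+s_v)\ =\ 12-g_u-s_v,
\]
with equality if $q>z$. This proves the claims about $u$. The claim about $v$ is clear if $p_v\le12$. If $p_v>12$, then both capacities are in $\{15,16,18\}$, where $g+s\le3$. Hence $q\ge6+s_u+s_v$, and we have shown
\begin{equation}\label{eq:full}
p_v>12\quad\Longrightarrow\quad z=4+s_u+s_v .
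\end{equation}
In that case $p_v'=12-g_v-s_u\le12$.

(c) By (b), we have $g_w'=16-p_w'$ for both endpoints. That is,
\begin{equation}\label{eq:newg}
g_u'=\min\{16,\ g_u+4+s_v\},\qquad g_v'=g_v+z-s_v .
\end{equation}
This gives the upper bound. The lower bound is clear if $g_u'=16$. Otherwise $g_u'+g_v'=g_u+g_v+4+z\ge16-q+z$. Finally, $g+s\ge2$ for every capacity at most $18$. So if $q>z$, then
\[
q-z=8-(g_u+s_u)-(g_v+s_v)\le4 .
\]

(d) Each capacity falls by at most $4+s_u+s_v\le8$. If $q>z$ or $p_u\ge12$, then $g_u\le12$, and \eqref{eq:newg} gives $g_u'\ge g_u+4$. For $v$ we need $z\ge4+s_v$. This is immediate if $q>z$, and follows from \eqref{eq:full} if $p_v>12$. If $p_v=12$, then $s_v=0$ and $g_u\le g_v=4$, so $q\ge4$ and $z\ge4$.
\end{proof}

\begin{lem}\label{lem:merge}
Suppose that the invariants hold, except possibly Invariant~\ref{inv:deficit} on the released edges of those endpoints that have just been released. Then all invariants hold after $\Merge(u,v)$.
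\end{lem}
\begin{proof}
The two trees are independent. Hence $uv$ is matched with mass $\bar q$, locked with mass $z$, and left loose with mass $\bar q-z$. Here we use that no thinning takes place if $\bar q>z$, by Lemma~\ref{lem:arith}(b).

Fix $w\in\{u,v\}$, and condition on any state of its old tree in which $w$ is open. Say that $w$ is \emph{hit} if $uv$ is matched or if thinning closes $w$. By independence, the conditional probability of a hit is
\[
\rho_w=\begin{cases}(p_w-p_w')/p_w&\text{if }\bar q=z,\\ q/p_w&\text{if }\bar q>z.\end{cases}
\]
This does not depend on the state. Thus the mass with which an old edge at $w$ is loose gets multiplied by exactly $1-\rho_w$.

The endpoints are open with masses $p_u'$ and $p_v'$. If $w$ is a hub with $k$ pendants, then $\bar q=z$, so each of its pendant edges is left with mass $p_w'/k$. This gives Invariant~\ref{inv:state}. For Invariant~\ref{inv:surplus}, add the inequalities of the two old trees. One constant $4$ is spare and $L$ grows by $z$, while the $g$-values grow by at most $4+z$ by Lemma~\ref{lem:arith}(c).

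It remains to prove Invariant~\ref{inv:deficit}. No $y$-value decreases, so only three kinds of edges need attention.

\emph{The new edge.} By Lemma~\ref{lem:arith}(c), $g_u'+g_v'\ge12$. If an endpoint $w$ is a hub, then $y_w'=\min\{16,g_w'+6\}$, and the deficit is zero. Otherwise both endpoints are non-hubs of capacity at most $12$. The deficit is then at most $q-z\le4$, and the edge is loose with mass $q-z$.

\emph{An old edge at $w\in\{u,v\}$ that was not just released and had deficit $d>0$.} Here $w$ is a non-hub, $p_w\le12$, and $d\le\min\{4,p_w\}$. If $q>z$, then $y_w$ rises by at least $4$, and the deficit vanishes. Otherwise $\bar q=z$. Put $\delta=p_w-p_w'$. The new deficit is $(d-\delta)^+$, and the edge is loose with mass at least
\[
d\,(1-\delta/p_w)\ \ge\ d-\delta .
\]

\emph{A released edge $ow$ with $w\in\{u,v\}$.} Since $p_w\ge12$, Lemma~\ref{lem:arith}(d) gives $y_w'=g_w'\ge g_w+4$. If $o$ had two pendants, the deficit is zero by Lemma~\ref{lem:release}(b). Otherwise take $r$ from Lemma~\ref{lem:release}(c). Both endpoints are now non-hubs of capacity at most $12$. The deficit is $(r-g_w')^+$, which is at most $\max\{6-4,\,8-5,\,9-6\}=3$. The edge is loose with mass $r-r\rho_w$, so it suffices to show $r\rho_w\le g_w'$. By Lemma~\ref{lem:arith}(d), $\rho_w\le\max\{q,8\}/p_w$. There are four cases.
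\begin{itemize}
\item If $p_w=18$, then $q\le12$ and $r\rho_w\le6\cdot\frac{12}{18}=4\le g_w'$.
\item If $p_w=15$, then $q\le10$ and $r\rho_w\le9\cdot\frac{10}{15}=6\le g_w'$.
\item If $p_w=16$ and the other endpoint has capacity at most $16$, then $q\le10$ and $r\rho_w\le8\cdot\frac{10}{16}=5\le g_w'$.
\item If $p_w=16$ and the other endpoint has capacity $18$, then $w=v$, $q=11$ and $z=7$. Hence $r\rho_w\le8\cdot\frac{11}{16}<7=g_w'$. \qedhere
\end{itemize}
\end{proof}

\subsection{The Complete Algorithm}

When an edge $uv$ arrives, the algorithm proceeds as follows.
\begin{enumerate}
\item If an endpoint lies in a seed with exactly one edge, make that endpoint the center and the other vertex its pendant.
\item Release each endpoint that is a pendant.
\item If neither endpoint is the center of a seed, name them so that $p_u\ge p_v$ and run $\Merge(u,v)$.
\item Otherwise let $v$ be an endpoint that is a center. If both are, let $v$ be one with the fewest pendants. Let $w_1,\dots,w_j$ be the pendants of $v$, where $0\le j\le2$. Treat $v,w_1,\dots,w_j$ as isolated vertices and simulate the following operations.
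\begin{enumerate}
\item Run $\Attach(u,v)$.
\item For $i=1,\dots,j$, release $v$ if it is a pendant, and run $\Attach(v,w_i)$.
\end{enumerate}
If $j=2$, the fair coin of $\Attach(v,w_2)$ is not tossed afresh. It selects $vw_2$ exactly when the seed held $vw_2$. Adopt the final state of the simulation.
\end{enumerate}

\begin{lem}\label{lem:legal}
This is a valid online algorithm with free disposal, and the invariants hold after every arrival.
\end{lem}
\begin{proof}
Step~1 is only a relabeling, since the edge of such a seed is in $M$ with probability one. It ensures that Step~2 never calls $\Release$ with $(p,k)=(24,1)$. In Step~4 such a call would require that $u$ was isolated and $j\ge1$, which the choice of $v$ excludes.

If $j=2$, the edge held by the seed is uniform and independent of all other trees. The simulation makes no other use of the old state of the seed. It therefore has the same distribution as a run with fresh coins in which $v,w_1,\dots,w_j$ start out isolated. Every release is followed by an $\Attach$ or a $\Merge$ at the released vertex. So Lemmas~\ref{lem:release}, \ref{lem:attach} and~\ref{lem:merge} give the invariants. Independence between trees persists because we use only fresh coins and the states of the two trees being joined.

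Apart from $uv$, the only edges that any step adds to $M$ are the edges $vw_i$ in Step~4. If one of them is in the final matching, it is the edge that the seed already held. This is clear for $j=1$, and follows from the choice of coin for $j=2$. Hence the new matching is contained in $M\cup\{uv\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Ignore isolated vertices. Set $\alpha_v=16$ for hubs, $\alpha_v=g(p_v)$ for the other regular vertices, and $\alpha_v=0$ for pendants. These values are non-negative, since a non-isolated vertex of capacity $24$ is a hub. Put $d_e=0$ on pendant edges. Every edge satisfies $\alpha_u+\alpha_v+d_{uv}\ge16$: a pendant edge contains a hub, and on an inner edge we have $\alpha\ge y$ at both ends.

Now count locked edges, pendant edges and loose inner edges separately. The three invariants give
\begin{align*}
24\,\alg\ &\ge\ \sum_T L(T)+\sum_{v\text{ hub}}p_v+\sum_e d_e\\
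&\ge\ 4\kappa+\sum_{v\text{ regular}}g(p_v)+\sum_{v\text{ hub}}p_v+\sum_e d_e\\
&\ge\ 4\kappa+\sum_v\alpha_v+\sum_e d_e ,
\end{align*}
where the last step uses $g(p)+p\ge16$. By Lemma~\ref{lem:dual}, this is at least $4\kappa+16\,\opt$.
\end{proof}

\paragraph{Tightness.}
For completeness, we recall why the instance of \cite{JZ} rules out any larger ratio, even fractionally. In round $i=1,\dots,n$, attach two leaves to a vertex $u_i$. Let $x_i$ be the larger of the two new fractions at the end of the round, and let $u_{i+1}$ be the corresponding leaf. The net gain $A_i$ of the algorithm in round $i$ satisfies $A_i\le\min\{1,2x_i\}$, and $A_{i+1}\le1-x_i$. Summing $A_i/2+A_{i+1}\le1$ over $i<n$ gives $\frac32\alg\le n+\frac12$, whereas $\opt=n$.

\section{Online MWM on Growing Trees}

\subsection{A \texorpdfstring{$4/7$}{4/7}-Competitive Algorithm}

By Lemma~\ref{lem:round}, a fractional algorithm suffices. In this subsection, fractions are measured in units of $1/28$.

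Let $w_v$ be the weight of the edge from $v$ to its parent. Order the children of each vertex by decreasing weight, with earlier arrivals first among ties. Let $a_v\ge b_v$ be the weights of the edges to the first and second child of $v$, where a missing child has weight zero.

On arrival, each non-root vertex $v$ receives a fixed number $D_v\in[0,7w_v]$, specified below. Put
\[
E_v=\frac{(D_v-9a_v)^+}{w_v}\in[0,7],\qquad m_v=1-\frac{E_v}{8}.
\]
At the root, put $E_v=0$ and $m_v=1$. For a vertex $u$ with at least one child, omit the subscript $u$ from $a,b,m$, write $\gamma=1-b/a$, and define
\begin{equation}\label{eq:G}
G_u=\min_{0\le t\le4}\bigl\{2m(4-t)\,a+t^2(a-b)\bigr\},\qquad y_u=16a-G_u,
\end{equation}
\[
\xi_u=\begin{cases}m^2/\gamma&\text{if }\gamma\ge m/4,\\ 16-(4-m)^2a/b&\text{otherwise.}\end{cases}
\]
For a vertex without children, put $y_u=0$.

\paragraph{Matching Rule.}
When $v$ arrives as a child of $u$, update $a_u$ and $b_u$. If $v$ is now the first child of $u$, call $v$ a \emph{record} and set $D_v$ to the current value of $G_u$. Otherwise set $D_v=0$. At all times, the child edges of each vertex $u$ have the following fractions:
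\begin{itemize}
\item the edge to the first child $v$ has $9+\min\{G_u/a_u,\ E_v\}$;
\item the edge to the second child has $2+\xi_u$;
\item all other child edges have $0$.
\end{itemize}

\begin{lem}\label{lem:wvalid}
For every vertex $u$ with a child,
\[
y_u=(4-m_u)^2a_u+\xi_ub_u,\qquad 0\le\xi_u\le7,\qquad \max\{9a_u,16b_u\}\le y_u\le16a_u .
\]
In particular $D_v\in[0,7w_v]$. The rule is a valid fractional algorithm.
\end{lem}
\begin{proof}
If $\gamma\ge m/4$, the minimum in \eqref{eq:G} is attained at $t=m/\gamma$. Then $G_u/a=8m-m^2/\gamma$, which gives the identity, and $0\le\xi_u\le4m\le4$. Otherwise the minimum is attained at $t=4$. Then $y_u=16b$, which again gives the identity, and $(4-m)/4<b/a\le1$ implies $0\le\xi_u\le7$. The identity yields $y_u\ge9a$. The remaining bounds follow from $0\le G_u\le16(a-b)$.

Next we show $G_u/a+\xi_u\le8m$. In the first case this is an equality. In the second, the AM--GM inequality gives
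\[
G_u/a+\xi_u=32-16\,\frac ba-(4-m)^2\,\frac ab\ \le\ 32-8(4-m)=8m .
\]
The parent edge of $u$ has fraction at most $9+E_u$. So the total at $u$ is at most $(9+E_u)+9+2+8m_u=28$. At a vertex without children the total is at most $16$.

Finally, no fraction increases. While $v$ is the first child of $u$, the values $a_u$ and $m_u$ are fixed, and $b_u$ and $a_v$ can only grow. Thus $G_u$ and $E_v$ can only fall. If $v$ becomes the second child, its fraction goes from at least $9$ to at most $9$. While it is the second child, $a_u$ and $b_u$ are fixed.
\end{proof}

\paragraph{Dual Assignment.}
For every vertex $v$, let
\[
\sigma_v=\bigl((4-m_v)^2-9\bigr)a_v=\Bigl(\frac34+\frac{E_v}{64}\Bigr)E_va_v\ \le\ \frac{55}{64}E_va_v .
\]
This is the part of $y_v$ that will be paid for from above. For a vertex $v$ with parent $u$, let
\[
\Gamma_v=(16w_v-y_u)^+,\qquad X_v=\min\{\Gamma_v,\ E_vw_v\}.
\]
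By Lemma~\ref{lem:wvalid}, $\Gamma_v=G_u$ if $v$ is the first child, and $\Gamma_v=0$ otherwise. The current first child has been first since its arrival, so $\Gamma_v\le D_v$ always holds.

If $v$ is a record, let $w_v^-$ be the weight of the previous record child of $u$, or zero if there is none. Define the \emph{compensation} of $v$ as
\[
r_v=2\bigl(\min\{b_u,w_v\}-w_v^-\bigr)\ge0 .
\]
Put $r_v=0$ for all other vertices, and $X_v=0$ at the root. The compensations of the children of $u$ telescope to $2b_u$. The child edges of $u$, with first child $v$, have total value
\[
9a_u+X_v+(2+\xi_u)b_u=y_u-\sigma_u+X_v+2b_u .
\]
Hence the values $\alpha_v=y_v-\sigma_v+X_v+r_v$ satisfy
\begin{equation}\label{eq:wsum}
\sum_v\alpha_v=28\,\alg .
\end{equation}

\begin{lem}\label{lem:comp}
Every vertex satisfies $X_v+r_v\ge\sigma_v$, and hence $\alpha_v\ge y_v$.
\end{lem}
\begin{proof}
We may assume $E_v>0$, so that $v$ is a record child of some vertex $u$. Omit the subscript $v$, and put $\Delta=w-w^->0$. We have $9a+Ew=D\le7w$. Thus $a\le w$, and
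\begin{equation}\label{eq:sigma}
\sigma\le Ew\le D .
\end{equation}

We next show $\sigma\le2\Delta$. Just after $v$ arrived, we had $a_u=w$ and $b_u=w^-$. So \eqref{eq:G} gives $D\le2(4-t)w+t^2\Delta$ for all $t\in[0,4]$. If $w/\Delta\le4$, take $t=w/\Delta$. Then $D\le(8-t)w$, and
\[
\frac{D^2}{w\Delta}\le t(8-t)^2\le\frac{2048}{27}<76 .
\]
Otherwise take $t=4$, which gives $D^2\le256\Delta^2\le64w\Delta$. By AM--GM, $9a\cdot Ew\le D^2/4$. Therefore
\[
\sigma\le\frac{55}{64}\cdot\frac{D^2}{36w}\le\frac{55}{64}\cdot\frac{76}{36}\,\Delta<2\Delta .
\]

Write $r=2\lambda\Delta$ with $\lambda\in[0,1]$. We claim that $\Gamma\ge(1-\lambda)D$. If $v$ is no longer the first child, then $\lambda=1$ and the claim is trivial. Otherwise $a_u$ and $m_u$ have not changed since $v$ arrived, and $b_u=w^-+\lambda\Delta$. By \eqref{eq:G}, $\Gamma=G_u$ is a concave function of $b_u$. It equals $D$ at $b_u=w^-$ and zero at $b_u=w$, which proves the claim.

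It follows that $\Gamma+r\ge(1-\lambda)D+\lambda\cdot2\Delta\ge\sigma$. Together with \eqref{eq:sigma}, this gives $X+r\ge\min\{\Gamma+r,Ew\}\ge\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wtree}]
Let $v$ be a child of $u$. We have $y_v-\sigma_v\ge9a_v$ by Lemma~\ref{lem:wvalid}, and $9a_v+E_vw_v\ge D_v$ by definition. Hence
\[
\alpha_v\ge9a_v+X_v\ge\min\{\Gamma_v,D_v\}=\Gamma_v .
\]
By Lemma~\ref{lem:comp}, all $\alpha$-values are non-negative, and $\alpha_u+\alpha_v\ge y_u+\Gamma_v\ge16w_v$. Lemma~\ref{lem:dual} and \eqref{eq:wsum} give $28\,\alg\ge16\,\opt$. Lemma~\ref{lem:round} turns this into a randomized algorithm.
\end{proof}

\subsection{An Upper Bound of \texorpdfstring{$9/14$}{9/14}}

The adversary repeatedly attaches two children to a leaf, with either equal or unequal weights. The two choices bound the same parameter of the algorithm from opposite sides.

\begin{proof}[Proof of Theorem~\ref{thm:whard}]
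Fix a $c$-competitive fractional algorithm. Consider an input $T$ and a non-root leaf $v$ whose edge has weight $w$ and current fraction $x$. Define
\[
S(T,v)=\alg(T)-c\cdot\opt(T-v)\ \ge\ 0,\qquad \tau(T,v)=x-\frac{S(T,v)}{w}.
\]
Let $\theta$ be the supremum of $\tau$ over all such pairs. It is finite, since $\tau\le1$. By definition, every pair satisfies $S(T,v)\ge w(x-\theta)$.

Fix a pair $(T,v)$. Extend $T$ to $T'$ by attaching children $v_1,v_2$ to $v$, with weights $W_1w$ and $W_2w$. Let $x_1,x_2$ be their fractions after both have arrived, and let $x'$ be the fraction left on the parent edge of $v$. Then $x'+x_1+x_2\le1$, and
\[
\alg(T')\le\alg(T)+w\,(x'-x+W_1x_1+W_2x_2).
\]
For $\{i,j\}=\{1,2\}$, we also have $\opt(T'-v_i)\ge\opt(T-v)+W_jw$. Combining the two bounds gives
\begin{equation}\label{eq:step}
\tau(T,v)\ \le\ x'+W_1x_1+W_2x_2-cW_j-\frac{S(T',v_i)}{w}.
\end{equation}

First take $W_1=W_2=2$. Use $S(T',v_i)\ge2w(x_i-\theta)$ and average \eqref{eq:step} over $i=1,2$. This gives $\tau(T,v)\le1-2c+2\theta$. Taking the supremum over $(T,v)$, we obtain
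\[
\theta\ge2c-1 .
\]

Now take $W_1=3/2$ and $W_2=1$. Use $S(T',v_1)\ge\frac32w(x_1-\theta)$ and $S(T',v_2)\ge0$. Then \eqref{eq:step} gives
\[
\tau(T,v)\le x'+x_2-c+\tfrac32\theta,\qquad
\tau(T,v)\le x'+\tfrac32x_1+x_2-\tfrac32c .
\]
Adding these with coefficients $1/3$ and $2/3$ yields $\tau(T,v)\le1-\frac43c+\frac12\theta$. Taking the supremum again, we obtain
\[
\theta\le2-\tfrac83c .
\]
Thus $2c-1\le2-\frac83c$, that is, $c\le9/14$.
\end{proof}

\section{Online MWM on Forests}

Order the revealed edges by decreasing weight, with earlier arrivals first among ties. Let $H$ be the set of edges that are among the first two revealed edges in this order at \emph{both} endpoints. Discarded edges still count in the order. The set $H$ has maximum degree two, and a revealed edge outside $H$ never enters it later.

\begin{lem}\label{lem:H}
The total weight of $H$ is at least $\opt$.
\end{lem}
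\begin{proof}
We use the standard decomposition by weight thresholds. Fix $\tau>0$, and let $F_\tau$ be the forest of edges of weight at least $\tau$. Its edges have the same ranks at their endpoints as in the whole graph.

Take a tree $T$ of $F_\tau$ with $n\ge2$ vertices, of which $i$ are not leaves. Let each vertex mark its first two edges in $T$, or its only edge if it is a leaf. There are $n+i$ marks on $n-1$ edges, and an edge is marked twice exactly when it is in $H$. So $T$ contains at least $i+1$ edges of $H$. A matching in $T$ has at most $\max\{i,1\}$ edges, since the non-leaves cover all edges if $n\ge3$.

Hence $|H\cap F_\tau|\ge|M^*\cap F_\tau|$ for every matching $M^*$. Integrate over $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wforest}]
Giving fraction $1/2$ to each edge of $H$ is a valid fractional algorithm. It is $1/2$-competitive by Lemma~\ref{lem:H}.

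For the randomized algorithm, let $q=(3-\sqrt5)/2$, so that $(1-q)^2=q$. We keep $M\subseteq H$, with $\Pr[e\in M]=q$ for every $e\in H$. When $uv$ arrives, first discard all edges that leave $H$. If $uv\in H$, then each endpoint has at most one other edge of $H$. So the endpoints are free with known probabilities $f_u,f_v\in\{1-q,1\}$. These two events are independent, because $u$ and $v$ were in different trees. If both are free, match $uv$ with probability $q/(f_uf_v)\le1$. This maintains the marginals, and Lemma~\ref{lem:H} gives $\alg\ge q\cdot\opt$.
\end{proof}

\end{document}
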